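\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sB}{\mathsf B}
\newcommand{\tB}{\widetilde{\mathsf B}}
\newcommand{\bp}{\mathbf p}
\newcommand{\Aut}{\operatorname{Aut}}
\setlist[enumerate]{label=\arabic*)}

\title{\bfseries How large can the set of friezes be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any connected cluster algebra with principal coefficients, and set the coefficients equal to any integers $\geq2$. We show that its positive integral friezes are Zariski dense unless it is of Dynkin type, in which case they are finite in number. We also show that a cluster variety has a Zariski dense set of rational points with bounded denominators exactly when it is not of Dynkin type. In rank two, we prove that the integer solutions of Mordell's equation $xyz=G(x,y)$ are either finite in number or Zariski dense, when $G(0,0)\neq0$ and the bidegree $(m,n)$ has $mn>4$. Finally, we settle the affine half of a conjecture of de Saint Germain and Zhang on this equation, and the indefinite half apart from some monic cases.
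\end{abstract}

\section{Introduction}

Conway and Coxeter \cite{CC} found all ways of filling a strip with positive integers so that each diamond has determinant one. Their arrays are the type $A$ case of a notion that makes sense for every cluster algebra: a \textit{frieze} is a point of the cluster variety at which all cluster variables are positive integers. Questions about friezes are therefore questions about integral points.

In Dynkin type, the basic questions have been answered. There are finitely many friezes \cite{GM,Muller}, they have been counted \cite{FP,Zhang1}, and their largest entries are known \cite{CSG,Zhang2}, the last open cases being those treated by Sprung \cite{Sprung}. In the other types there are infinitely many friezes, and the natural measure of size is the Zariski closure. Here much less is known. Zhang \cite{Zhang1} separates finite from infinite for acyclic cluster varieties. Lee, Li, Mills, Schiffler and Seceleanu \cite{LLMSS} show that the columns of one particular frieze fill out a variety of dimension $0$, $1$ or at least $2$, according as the quiver is finite, tame or wild. In rank two, de Saint Germain and Zhang \cite{dSGZ} prove density in indefinite type. They also show that density fails in affine type when the coefficients are trivial, and they conjecture that suitable coefficients restore it.

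We prove that they do, in every rank and with no acyclicity hypothesis. The terminology is explained in Section \ref{sec:friezes}.

\begin{theorem}[Theorem \ref{thm:main}, Corollaries \ref{cor:principal} and \ref{cor:model}]\label{thm:A}
Let $\sB$ be a connected skew-symmetrizable matrix which is not of Dynkin type.
\begin{enumerate}
\item With principal coefficients set equal to any integers $\geq2$, the friezes are Zariski dense.
\item With arbitrary frozen variables set equal to positive integers, the friezes are Zariski dense provided some seed has a wild pair or a drifting pair. This includes every mutation-infinite $\sB$.
\item With arbitrary frozen variables set equal to positive integers, there is always a Zariski dense set of positive rational points on which each cluster variable has bounded denominator.
\end{enumerate}
In Dynkin type, there are finitely many friezes, and no set of rational points with bounded denominators is Zariski dense.
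\end{theorem}

For instance, let $(c_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix of size $r$. The positive integer solutions of
\[
 x_i\ \Big|\ 2\prod_{j<i}x_j^{|c_{ji}|}+\prod_{j>i}x_j^{|c_{ji}|}\qquad(1\leq i\leq r)
\]
satisfy no polynomial relation unless the matrix is of finite type. Over a ring with infinitely many units such a statement would be obvious, because a cluster variety contains a torus. The content is that it holds over $\Z$.

In rank two, the problem is an old one. For $G\in\Z[x,y]$, let $Y_G$ be the surface $xyz=G(x,y)$. Let $A(x)=G(x,0)$ and $B(y)=G(0,y)$ have degrees $m,n$ and leading coefficients $a,b$, and assume that $c=G(0,0)\neq0$. Mordell \cite{Mordell} claimed that $Y_G(\Z)$ is always infinite. This fails in low degree, but Schinzel \cite{Sch1,Sch2} proved it for a large class of $G$. Koll\'ar and Li conjecture it for $m,n\geq3$, prove it for $m=n=3$, and expect Zariski density \cite[Conjecture 2, Theorem 3, p.~4]{KL}. When $G$ has nonnegative coefficients, de Saint Germain and Zhang \cite[Section 1.3]{dSGZ} prove density for $mn>4$, and conjecture the following about the group of automorphisms over $\Z$ that preserve $Y_G(\Z_{>0})$:
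\begin{itemize}
\item[(i)] if $mn=4$ and $abc^{m+n-4}>1$, then $Y_G(\Z_{>0})$ is Zariski dense and has infinitely many orbits;
\item[(ii)] if $mn>4$, then $Y_G(\Z_{>0})$ has infinitely many orbits.
\end{itemize}
They verify the density in (i) for $G=ax^2+by^2+c$, and (ii) for $G=x^3+y^2+1$.

\begin{theorem}[Theorems \ref{thm:MSdense} and \ref{thm:orbits}]\label{thm:B}
Let $G\in\Z[x,y]$ have $c\neq0$ and $mn\geq4$.
\begin{enumerate}
\item If $|abc^{m+n-4}|>1$, then $Y_G(\Z)$ is Zariski dense and meets infinitely many orbits of the full automorphism group $\Aut_\C(Y_G)$. If $G$ has nonnegative coefficients, the same holds for $Y_G(\Z_{>0})$.
\item If $mn>4$, then $Y_G(\Z)$ is either finite or Zariski dense.
\end{enumerate}
\end{theorem}

So (i) is true, (ii) is true for $abc>1$, and the density expected by Koll\'ar and Li follows from their conjecture. We also prove (ii) for $abc=1$ when $A$ or $B$ factors suitably (Theorem \ref{thm:reducible}). This has a consequence opposite to the upper bounds of Dynkin type: if $mn>4$ is not a power of $2$, the \textit{smallest} entry of a coefficient-free frieze of rank two and type $(m,n)$ can be arbitrarily large.

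We do not prove either conjecture in full. The one of Koll\'ar and Li remains open when $|abc|=1$, and (ii) remains open for polynomials such as $x^4+y^4+1$.

\medskip
\textbf{The idea of the proof, and where its ingredients come from.}

Outside Dynkin type, some seed contains two indices at which one can mutate alternately forever. After rescaling, the resulting variables form a \textit{chain} $\xi_{k-1}\xi_{k+1}=E_k(\xi_k)$ with monic polynomials $E_k$. Nontrivial coefficients can make the scaling factors tend to infinity. Setting a faraway cluster equal to $1$ then produces an integral point whose chain has two tiny neighboring entries. We call this a \textit{hole}. These points are Mordell's, as completed by Schinzel and recast in cluster language in \cite{dSGZ}. On its way out of a hole, a chain grows too fast for any cancellation to occur, so signs play no role. The growth gives density in the plane, by a refinement of the ratio-of-logarithms argument of \cite{dSGZ}. The depth of the hole tells orbits apart.

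In higher rank, a wild pair reproduces itself under mutation, and we can induct on the rank. If there is no wild pair, this fails: holes fill out planes, but the other $r-2$ coordinates are stuck at $1$. The main new step addresses this. Far along the chain, all seeds look alike except for one coefficient $t$, which runs through the powers of an integer. We may hold \textit{any} cluster fixed and change $t$, and integrality survives if the exponent stays in an arithmetic progression. We call this \textit{sliding}. Different clusters slide in different directions, and because $\sB$ is connected, these directions span the tangent space.\footnote{Spreading integral points along several families of curves is a familiar method, see \cite{HT}. Our curves do not lie on the cluster variety. They lie on an auxiliary space, whose fibers map to hypersurfaces in it.}

\section{Chains and the growth of their entries}

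Fix positive integers $m,n$ with $mn\geq4$. Put $d_k=m$ for odd $k$ and $d_k=n$ for even $k$, and write $\theta=\sqrt{mn}=\lambda+\lambda^{-1}$ with $\lambda\geq1$. We use the notation $[s]_+=\max(s,0)$.

\begin{definition}
Let $E_k\in\C[T]$, for $k\in\Z$, be monic of degree $d_k$, with $E_k(0)=1$ and $E_{k+2}(T)=T^{d_k}E_k(1/T)$. A chain is a complex sequence $(\xi_k)_{k\in\Z}$ with $\xi_{k-1}\xi_{k+1}=E_k(\xi_k)$. We put $\ell_k=\sqrt{d_k}\log|\xi_k|$.
\end{definition}

Note that $E_{k+4}=E_k$. If $\xi_k\neq0$ and $|\ell_k|$ is large, then $\xi_{k\pm1}\neq0$ and
\begin{equation}\label{eq:log}
 \ell_{k-1}+\ell_{k+1}=\theta[\ell_k]_++\varepsilon_k,\qquad \varepsilon_k=O\big(e^{-|\ell_k|/\sqrt{d_k}}\big).
\end{equation}
We fix $K>0$, depending only on the $E_k$, with the following properties. Equation \eqref{eq:log} holds with $|\varepsilon_k|\leq1$ whenever $K\leq|\ell_k|<\infty$. Moreover, $\sum|\varepsilon_k|\leq1$ over any set of indices whose $\ell_k$ are at least $K$ and pairwise at least $1$ apart.

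\begin{lemma}[Escape lemma]\label{lem:escape}
Suppose that $\ell_{k-1}\geq K$ and $\Delta:=\ell_{k-1}-\ell_k\geq2$. Then for all $j\leq k$,
\[
 \ell_{j-1}-\ell_j\geq\Delta-1\qquad\text{and}\qquad|\ell_{j-1}-\lambda\ell_j|\leq|\ell_{k-1}-\lambda\ell_k|+1.
\]
\end{lemma}

\begin{proof}
When $\ell_j\geq K$, equation \eqref{eq:log} gives
\[
 \ell_{j-1}-\ell_j\geq\ell_j-\ell_{j+1}+\varepsilon_j,\qquad
 \ell_{j-1}-\lambda\ell_j=\lambda^{-1}(\ell_j-\lambda\ell_{j+1})+\varepsilon_j.
\]
Use descending induction on $j$. By the inductive hypothesis, $\ell_{k-1},\ldots,\ell_j$ increase in steps of at least $1$, so the accumulated error is at most $1$.
\end{proof}

\begin{corollary}\label{cor:plane}\leavevmode
\begin{enumerate}
\item Let $mn>4$. In the situation of Lemma \ref{lem:escape}, every infinite set of pairs $(\xi_j,\xi_{j+1})$ with $j<k$ is Zariski dense in $\C^2$.
\item (Holes.) For each $k$ in an infinite set of positive integers, take a chain whose entries $\xi_k,\xi_{k+1}$ are nonzero, and suppose both tend to $0$ as $k\to\infty$. Then the pairs $(\xi_1,\xi_2)$ of these chains are Zariski dense in $\C^2$. They satisfy $\ell_2\to\infty$ and $\ell_1/\ell_2\to\lambda$. For large $k$, we have $|\xi_j|>1$ for all $j<k$.
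\end{enumerate}
\end{corollary}

\begin{proof}
We start with 2). We have $\ell_k\to-\infty$ and $\ell_{k-1}=-\ell_{k+1}+\varepsilon_k\to\infty$. So Lemma \ref{lem:escape} applies for large $k$, with $\Delta\to\infty$. It gives the last assertion, as well as
\[
 \ell_2\geq(k-3)(\Delta-1),\qquad \ell_1-\ell_2\geq\Delta-1,\qquad|\ell_1-\lambda\ell_2|\leq\lambda\Delta+1.
\]
Hence $\ell_2\to\infty$, $\ell_1/\ell_2\to\lambda$ and $\ell_1-\ell_2\to\infty$.

We claim that $\log|\xi_1^i\xi_2^j|=i\ell_1/\sqrt m+j\ell_2/\sqrt n$ tends to $+\infty$ or to $-\infty$ for each nonzero $(i,j)\in\Z^2$. This is clear unless $i\lambda/\sqrt m+j/\sqrt n=0$. In that case
\[
 \lambda\sqrt{n/m}=\frac{mn+\sqrt{(mn-2)^2-4}}{2m}
\]
is rational, which forces $mn=4$ and $\lambda=1$. The expression is then a nonzero multiple of $\ell_1-\ell_2$, and the claim follows. Consequently, in any nonzero polynomial in $\xi_1,\xi_2$, one term eventually outweighs all the others. This proves density.

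For 1), we may assume all $j$ have the same parity. Lemma \ref{lem:escape} gives $\ell_j\to\infty$ and $\ell_j/\ell_{j+1}\to\lambda$ as $j\to-\infty$, and we conclude in the same way.
\end{proof}

Both results have mirror images, obtained by reversing the indices. The next lemma goes in both directions at once.

\begin{lemma}\label{lem:floor}
Let $mn>4$ and $L\geq\max(K,\frac1{\lambda-1})$. If $\ell_2-\lambda^{-1}\ell_1\geq L$ and $\ell_1-\lambda^{-1}\ell_2\geq L$, then $\ell_k\geq L$ for all $k$.
\end{lemma}

\begin{proof}
The hypotheses imply $\ell_1,\ell_2\geq L$. Put $f_k=\ell_{k+1}-\lambda^{-1}\ell_k$. If $f_{k-1}\geq L$ and $\ell_k\geq L$, then $f_k=\lambda f_{k-1}+\varepsilon_k\geq L$, and so $\ell_{k+1}\geq L$. This handles $k\geq1$, and the other direction is symmetric.
\end{proof}

\section{Friezes with coefficients}\label{sec:friezes}

Let $\tB=(b_{ij})$ be an integer matrix with $r+f$ rows and $r$ columns, whose top square $\sB$ is skew-symmetrizable. We assume $\sB$ is \textit{connected}, meaning that the graph with an edge $ij$ for each $b_{ij}\neq0$ is connected. The initial cluster is $(x_1,\ldots,x_r)$, and $x_{r+1},\ldots,x_{r+f}$ are frozen. The mutation $\mu_k$ replaces $x_k$ by
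\[
 x_k'=\frac1{x_k}\Big(\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+}\Big),
\]
changes the signs in row and column $k$, and replaces every other entry by
\begin{equation}\label{eq:mut}
 b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}
We set the frozen variables equal to fixed positive integers. A row with value $1$ has no effect and can be deleted, so \textit{we assume all frozen values are at least $2$}. The case $f=0$ is allowed.

\begin{definition}[cf.\ \cite{dSGHL}]
A frieze is a point $(x_1,\ldots,x_r)\in\Q_{>0}^r$ at which every cluster variable is an integer. A point of $\Q_{>0}^r$ is unitary if some cluster consists of $1$'s. It is locally unitary if for every prime $p$, some cluster consists of $p$-adic units.
\end{definition}

We use four standard facts.
\begin{itemize}
\item[(F1)] Every cluster variable is a Laurent polynomial in every cluster, whose coefficients are integer polynomials in the frozen variables \cite[Proposition 11.2]{FZ2}.
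\item[(F2)] The following are equivalent \cite[Theorem 1.8]{FZ2}: there are finitely many seeds; every seed has $|b_{ij}b_{ji}|\leq3$ for all $i,j\leq r$; in some seed, $\sB$ is the bipartite orientation of a Cartan matrix of finite type. We then speak of \textit{Dynkin type}.
\item[(F3)] The quantities $\hat y_j=\prod_ix_i^{b_{ij}}$ mutate by a rule that only involves $\sB$ and the $\hat y_j$ themselves \cite[Proposition 3.9]{FZ4}.
\item[(F4)] If the frozen rows initially form the identity matrix (\textit{principal coefficients}), they form an invertible matrix in every seed. This is \cite[Theorem 1.2]{NZ} together with sign-coherence \cite[Corollary 5.5]{GHKK}.
\end{itemize}
By (F1), locally unitary points are friezes, and Zariski density of a set of positive points may be tested in any cluster.

\begin{observation}\label{obs:rescale}
Take two matrices $\tB$ with the same $\sB$, and let $\Gamma\subset\Q_{>0}$ be generated by the frozen values of both. Take a positive point for each, with the same $\hat y_j$, and suppose the two initial clusters differ by factors in $\Gamma$. Then corresponding cluster variables differ by factors in $\Gamma$, which depend on the points only through the initial factors.
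\end{observation}

\begin{proof}
Write $x_k'=x_k^{-1}(1+\hat y_k)\prod_ix_i^{[-b_{ik}]_+}$, and induct using (F3).
\end{proof}

We dispose of Dynkin type first. The argument is Muller's \cite{Muller}, and coefficients do not disturb it.

\begin{proposition}\label{prop:dynkin}
In Dynkin type, let $\mathcal P$ be a set of rational points on which each cluster variable has bounded denominator. Then only finitely many points of $\mathcal P$ have all cluster variables nonzero. So $\mathcal P$ is not Zariski dense, and there are finitely many friezes.
\end{proposition}

\begin{proof}
There are finitely many cluster variables, and at the points in question their absolute values are bounded away from $0$. Start from a bipartite seed with Cartan matrix $(c_{ij})$, and mutate at the two color classes alternately. This is a periodic sequence of seeds, and its exchange relations give
\[
 |x_{i,k-1}x_{i,k+1}|\leq K_1\prod_{j\neq i}|x_{j,k}|^{|c_{ji}|}
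\]
for a constant $K_1$. Let $L_i$ be the sum of the $\log|x_{i,k}|$ over a period. Then each $\sum_jc_{ji}L_j$ is bounded above. The inverse of a finite Cartan matrix has nonnegative entries, so each $L_i$ is bounded above. As its terms are bounded below, they are bounded.
\end{proof}

In every other type, (F2) gives a seed $\Sigma$ in which, after renumbering, $b_{12}=m>0$ and $b_{21}=-n$ with $mn\geq4$.

\begin{definition}
The pair $\{1,2\}$ is wild if $mn>4$. It is drifting if $mn=4$ and, for some $j\geq3$, frozen or not, $(b_{j1},b_{j2})$ is not a nonnegative multiple of $(2,-m)$.\footnote{Compare the annulus property of Felikson and Tumarkin \cite{FT}.}
\end{definition}

If no seed has a wild pair, then the entries of $\sB$ stay bounded, so $\sB$ is mutation-finite.

Put $\Sigma_k=(\mu_2\mu_1)^k\Sigma$, and write its cluster as $(u_{2k+1},u_{2k+2},x_3,\ldots,x_r)$. For $j\geq3$, write $(s^j_{2k+1},-s^j_{2k})$ for the first two entries of row $j$ in $\Sigma_k$. The mutation rules say that
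\[
 s^j_{k-1}+s^j_{k+1}=d_k[s^j_k]_+,\qquad
 u_{k-1}u_{k+1}=\prod_{j\geq3}x_j^{[s^j_{k-1}]_+}+u_k^{d_k}\prod_{j\geq3}x_j^{[-s^j_{k-1}]_+}.
\]
It follows that at a positive point,
\begin{equation}\label{eq:rho}
 \xi_k=u_k/\rho_k,\qquad\text{where }\rho_k=\prod_{j\geq3}x_j^{s^j_{k-1}/d_k},
\end{equation}
is a chain for $E_k=1+T^{d_k}$. Indeed, $\rho_{k-1}\rho_{k+1}=\prod_jx_j^{[s^j_{k-1}]_+}$.

\begin{lemma}\label{lem:rows}
For each $j\geq3$, either $s^j_k\to+\infty$ as $k\to\infty$, or $\sqrt{d_k}\,s^j_k$ is a nonnegative constant. The second case occurs exactly when $(b_{j1},b_{j2})=0$, or when $mn=4$ and $(b_{j1},b_{j2})$ is a positive multiple of $(2,-m)$.
\end{lemma}

\begin{proof}
The numbers $h_k=\sqrt{d_k}\,s^j_k$ satisfy $h_{k-1}+h_{k+1}=\theta[h_k]_+\geq2h_k$, so they form a convex sequence. If it does not tend to $+\infty$, it is nonincreasing. It is then nonnegative, because $h_{k-1}+h_{k+1}\geq0$. Its values lie in a discrete set, so it is eventually equal to a constant $h$ with $2h=\theta h$. Running the recurrence backwards shows that it is constant. Finally, for $mn=4$, the condition $h_0=h_1$ reads $2s_0^j=ms_1^j$.
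\end{proof}

\section{Friezes coming from a wild pair}

\begin{theorem}\label{thm:wild}
If some seed has a wild pair, then the unitary friezes are Zariski dense.
\end{theorem}

\begin{proof}
Let $\{1,2\}$ be wild in $\Sigma$. We begin with $r=2$, a case which is essentially in \cite{dSGZ}. We claim that the points defined by $u_{2k+1}=u_{2k+2}=1$ are dense, as $k$ runs through any infinite set of positive integers.

If some frozen row is nonzero, then $\rho_k\to\infty$ by Lemma \ref{lem:rows}, and Corollary \ref{cor:plane}.2) applies. Otherwise, our points are the pairs $(\xi_{1-2k},\xi_{2-2k})$ in the single chain with $\xi_1=\xi_2=1$. This chain has $\ell_1=0<\ell_0$ and $\ell_{j-1}+\ell_{j+1}\geq\theta[\ell_j]_+$. Since $\theta>2$, both $\ell_j$ and $\ell_{j-1}-\ell_j$ tend to infinity as $j\to-\infty$, and Corollary \ref{cor:plane}.1) applies.

Now let $r\geq3$, and induct on $r$. Call an index $3\leq j\leq r$ a \textit{neighbor} if $(b_{j1},b_{j2})\neq0$. There is at least one. For large $k$, every neighbor $j$ has $b_{j2}\leq-5$ in $\Sigma_k$, by Lemma \ref{lem:rows}. Edges having a non-neighbor as an endpoint are unaffected by $\mu_1$ and $\mu_2$. So deleting the index $1$ from $\Sigma_k$ leaves a connected matrix with a wild pair. Its unitary friezes are unitary friezes for $\tB$ with $u_{2k+1}=1$.

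Let $F(x_1,\ldots,x_r)$ be a polynomial vanishing on all unitary friezes. By induction, $F$ vanishes at every positive point with $u_{2k+1}=1$, for all large $k$. Fix any integers $x_3,\ldots,x_r\geq2$ and regard them as frozen. The claim for $r=2$ shows that $F(\cdot,\cdot,x_3,\ldots,x_r)=0$. Hence $F=0$.
\end{proof}

\section{Friezes coming from a drifting pair}

For the following lemma, $\sB$ is any connected matrix of size $r\geq1$. We add to $\tB$ a nonzero frozen row with index $0$, whose value $t$ is allowed to vary.

\begin{lemma}[Sliding lemma]\label{lem:slide}
Let $q\geq2$ be an integer, and let $S$ be a finite set of primes containing those that divide $q$. There is a Zariski dense set of $x\in\Z_{>0}^r$, with coordinates prime to $S$, such that for each of them $(x;t)$ is locally unitary for infinitely many $t\in\{q,q^2,\ldots\}$.
\end{lemma}

\begin{proof}
Put $W=\R_{>0}^r\times\R_{\geq0}$, with coordinates $(x;t)$. At most one monomial of each exchange relation contains $t$. So for any seed $\Sigma'$, its cluster together with $t$ is another coordinate system on $W$, again with range $W$. The coordinate change and its inverse are rational over $\Q$ and regular at each point of $W$. To \textit{slide} a point along $\Sigma'$ is to change $t$ while fixing the cluster of $\Sigma'$.

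Take a list of seeds $\Sigma'_1,\ldots,\Sigma'_N$. Let $\bp_0=(1,\ldots,1;t_0)$, and obtain $\bp_i$ by sliding $\bp_{i-1}$ along $\Sigma'_i$ to $t=t_i$. Then $\bp_i$ is a rational function of $t_0,\ldots,t_i$ over $\Q$. It is regular where all these are $\geq0$, and its value at the origin is $(1,\ldots,1;0)$.

\textit{Step 1: for a suitable list, the map $\bp_N$ is dominant.} Let $V$ be the Zariski closure of its image, which is irreducible. Choose the list so that $\dim V$ is maximal. Appending a seed can only enlarge $V$, as we may take $t_{N+1}=t_N$, and therefore leaves $V$ unchanged. Choose positive $t_0,\ldots,t_N$ such that $\bp=\bp_N$ is a smooth point of $V$. Every slide of $\bp$ stays in $V$.

For a seed $\Sigma'$ with cluster $(z_1,\ldots,z_r)$, put $z_0=t$, and let $e_i(\Sigma')$ be the tangent vector $z_i\,\partial/\partial z_i$ at $\bp$ in these coordinates. We know that $e_0(\Sigma')\in T_{\bp}V$ for every $\Sigma'$. If the exchange relation at $j$ is $z_jz_j'=M$, then the chain rule gives
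\begin{equation}\label{eq:tangent}
 e_i(\mu_j\Sigma')=e_i(\Sigma')+\frac{z_i}{M}\frac{\partial M}{\partial z_i}\,e_j(\Sigma')\qquad(i\neq j).
\end{equation}
The coefficient of $e_j(\Sigma')$ is positive when $b_{ij}\neq0$.

The graph on $\{0,\ldots,r\}$ is connected in every seed, since mutation preserves connected components. We show that $e_j(\Sigma')\in T_{\bp}V$ for all $\Sigma'$ and $j$, by induction on the distance from $0$ to $j$ in $\Sigma'$. Let $i$ precede $j$ on a shortest path. No earlier vertex of the path is adjacent to $j$, so by \eqref{eq:mut}, the path from $0$ to $i$ survives in $\mu_j\Sigma'$. By induction, both $e_i(\Sigma')$ and $e_i(\mu_j\Sigma')$ lie in $T_{\bp}V$, and \eqref{eq:tangent} shows that $e_j(\Sigma')$ does too. Thus $\dim V=r+1$.

Appending one more seed, we may assume that $\Sigma'_N$ is the initial seed. The $x$-part of $\bp_N$ is then a dominant function of $t_0,\ldots,t_{N-1}$ alone.

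\textit{Step 2: choosing the $t_i$.} Call a point \textit{good} if it is locally unitary and its initial cluster consists of units at each $p\in S$. We take $t_i=q^{k_i}$, with all $k_i$ above a bound chosen as follows. For $p\mid q$, the $t_i$ are $p$-adically small. By $p$-adic continuity at the origin, a large enough bound makes the initial cluster of each of $\bp_0,\ldots,\bp_N$ consist of units at all such $p$.

The point $\bp_0$ is good. Suppose $\bp_{i-1}$ is good. Let $S'$ be the finite set of primes $p\nmid q$ which lie in $S$ or divide a value of the cluster of $\Sigma'_i$ at $\bp_{i-1}$. If $k_i\equiv k_{i-1}$ modulo a sufficiently divisible integer, then $t_i$ is as close as we like to $t_{i-1}$ at every $p\in S'$. So a cluster of $p$-adic units at $\bp_{i-1}$ remains one at $\bp_i$. The primes dividing $q$ have been dealt with, and at all remaining primes, the cluster of $\Sigma'_i$ consists of units. Hence $\bp_i$ is good.

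At each stage there are infinitely many choices for $t_i$. The resulting tuples $(t_0,\ldots,t_{N-1})$ are therefore Zariski dense, and by Step 1 so are the resulting $x$. Each comes with infinitely many $t_N$.
\end{proof}

\begin{theorem}\label{thm:main}
If some seed has a wild pair or a drifting pair, then the friezes are Zariski dense.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:wild}, we may assume that no seed has a wild pair, and that $\{1,2\}$ is drifting in $\Sigma$. In Lemma \ref{lem:rows}, the rows $3\leq j\leq r$ are then in the second case, and some frozen row is in the first. Replacing $\Sigma$ by a later $\Sigma_k$, we may assume that $s_k^j\geq0$ for all $j\geq3$ and $k\geq0$. As $\theta=2$, each $\sqrt{d_k}\,s_k^j$ is now an arithmetic progression. So
\[
 s_{2k}^j=s_0^j+k\gamma_j\qquad(k\geq0),
\]
with integers $\gamma_j\geq0$ which vanish for $j\leq r$ but not for all $j$. Put $q=\prod_{j>r}x_j^{\gamma_j}\geq2$, and let $S$ consist of the primes dividing a frozen value.

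Let $\tB_k$ be the matrix of $\Sigma_k$ with row $1$ and column $1$ deleted. We claim that it depends on $k\geq0$ only through the frozen entries $-s_0^j-k\gamma_j$ in column $2$. Indeed, whenever we are about to mutate at $h\in\{1,2\}$, we have $b_{ih}\geq0$ for all $i\geq3$, and hence $b_{hj}\leq0$ for $3\leq j\leq r$. By \eqref{eq:mut}, these $b_{ij}$ never change. For $3\leq j\leq r$, the entry $b_{j2}$ is the same in every $\Sigma_k$, and then so is $b_{2j}$ by skew-symmetrizability. This proves the claim. The mutable part of $\tB_k$ is connected, because an index $3\leq j\leq r$ adjacent to $1$ is also adjacent to $2$.

Apply Lemma \ref{lem:slide} to $\tB_0$, with the new row $(-1,0,\ldots,0)$. We get a dense set of $x=(x_2,\ldots,x_r)$, each with infinitely many $k$ such that $(x;q^k)$ is locally unitary. For such $x$ and $k$, let $Q_k$ be the point whose cluster in $\Sigma_k$ is $(1,x_2,\ldots,x_r)$.

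We check that $Q_k$ is a frieze. At $p\in S$, this cluster consists of units. At $p\notin S$, some sequence of mutations avoiding the index $1$ takes $(x;q^k)$ to a cluster of units. The point $(x;q^k)$ has the same $\hat y_j$ as the point $x$ has for $\tB_k$. By Observation \ref{obs:rescale}, the same mutations take $Q_k$ to a cluster of units. So $Q_k$ is locally unitary.

Now fix $x$ and let $k\to\infty$. The $Q_k$ all have the same coordinates $x_3,\ldots,x_r$, and hence the same scaling factors $\rho_i$ in \eqref{eq:rho}, which tend to infinity with $i$. So the entries $\xi_{2k+1}=1/\rho_{2k+1}$ and $\xi_{2k+2}=x_2/\rho_{2k+2}$ of the chain of $Q_k$ tend to $0$. By Corollary \ref{cor:plane}.2), in the coordinates of $\Sigma$ the $Q_k$ are dense in the plane $\C^2\times\{(x_3,\ldots,x_r)\}$. As $(x_3,\ldots,x_r)$ runs through a dense set, we are done.
\end{proof}

\begin{corollary}\label{cor:principal}
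With principal coefficients set equal to integers $\geq2$, the friezes are finite in number in Dynkin type, and Zariski dense otherwise.
\end{corollary}

\begin{proof}
Dynkin type is Proposition \ref{prop:dynkin}. Otherwise take a pair with $mn\geq4$. By (F4), the vectors $(b_{j1},b_{j2})$ with $j$ frozen do not lie on a line. So the pair is wild or drifting.
\end{proof}

\begin{corollary}\label{cor:model}
For any $\tB$ with $\sB$ connected, and any frozen values, there is a Zariski dense set of rational points on which each cluster variable has bounded denominator if and only if $\sB$ is not of Dynkin type. The points can be taken positive.
\end{corollary}

\begin{proof}
One direction is Proposition \ref{prop:dynkin}. For the other, take a pair with $mn\geq4$, and add a frozen copy of row $1$ with value $2$. It begins with $(0,m)$, so the pair is now wild or drifting, and the friezes $x$ of the enlarged matrix are dense. The point $(2x_1,x_2,\ldots,x_r)$ has the same $\hat y_j$ for $\tB$. By Observation \ref{obs:rescale}, each of its cluster variables is a fixed rational number times an integer.
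\end{proof}

\section{Density on Mordell--Schinzel surfaces}

Let $G\in\Z[x,y]$ have $c\neq0$ and $mn\geq4$. Subtracting a polynomial in $x,y$ from $z$, we may assume that $G=A(x)+B(y)-c$. Exchanging $x$ and $y$ if necessary, \textit{we assume that $m\geq n$ or $|c|=1$}. Following Mordell and Schinzel, we define $P_1=A$, $P_2=B$, and
\[
 c_k=P_k(0),\qquad P_{k+2}(T)=\frac{T^{d_k}}{c_k}\,P_k\Big(\frac{c_{k+1}}T\Big).
\]

\begin{lemma}\label{lem:poly}
For $k\geq3$, the polynomial $P_k$ is monic with integer coefficients, and $c_{k+2}/c_k$ is an integer divisible by every prime factor of $abc^{m+n-4}$.
\end{lemma}

\begin{proof}
The $P_k$ with $k\geq3$ are visibly monic, and
\[
 c_3=ac^{m-1},\qquad c_4=a^nbc^{mn-n-1},\qquad c_kc_{k+2}=c_{k+1}^{d_k}\quad(k\geq3).
\]
For a prime $p$, put $h_k=\sqrt{d_{k+1}}\,v_p(c_k)$. Then $h_3\geq0$ and $h_k+h_{k+2}=\theta h_{k+1}$ for $k\geq3$. Moreover,
\[
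 h_4-h_3=(n\sqrt m-\sqrt n)\,v_p(a)+\sqrt m\,v_p(b)+\big(\sqrt m(mn-n-1)-\sqrt n(m-1)\big)v_p(c).
\]
The first two coefficients are positive. For $m\geq n$, the third is zero if $m=n=2$ and positive otherwise.\footnote{If $n\geq2$, use $mn-n-1\geq2m-3\geq m-1$. If $n=1$, use $\sqrt m(m-2)\geq2(m-2)>m-1$.} So $h_3,h_4,\ldots$ is convex and nondecreasing, and it is strictly increasing if $p\mid abc^{m+n-4}$. This gives the statement about $c_{k+2}/c_k$.

It remains to see that the roots of $P_k$ are algebraic integers. Let $\alpha$ and $\beta$ run through the roots of $A$ and $B$. Then $a\alpha$, $c/\alpha$, $b\beta$ and $c/\beta$ are algebraic integers. The roots of $P_3,P_4,P_5,P_6$ are, respectively,
\begin{equation}\label{eq:roots}
 c/\alpha,\qquad ac^{m-1}/\beta,\qquad a^nbc^{mn-n-2}\alpha,\qquad a^{mn-2}b^mc^{m(mn-n-3)+2}\beta.
\end{equation}
If $m\geq n$, then $m\geq2$ and all exponents are nonnegative, so these are algebraic integers. If $|c|=1$, the powers of $c$ do not matter. Finally, the roots of $P_{k+4}$ are $c_{k+3}/c_{k+1}$ times those of $P_k$.
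\end{proof}

Define $u_k\in\Q(x,y)$ by $u_1=x$, $u_2=y$ and $u_{k-1}u_{k+1}=P_k(u_k)$ for $k\geq2$. To turn these into a chain, choose $\rho_1,\rho_2\in\C$ with $a\rho_1^m=c=b\rho_2^n$, and continue by $\rho_{k-1}\rho_{k+1}=c_k$. Put $E_1(T)=A(\rho_1T)/c$ and $E_2(T)=B(\rho_2T)/c$. These determine all the $E_k$, and induction gives
\[
 P_k(\rho_kT)=c_kE_k(T)\quad(k\geq1),\qquad \rho_k^{d_k}=c_k\quad(k\geq3).
\]
So the functions $\xi_k=u_k/\rho_k$ satisfy $\xi_{k-1}\xi_{k+1}=E_k(\xi_k)$. We use this recurrence to define $\xi_k$ for all $k\in\Z$. The next lemma is the Laurent phenomenon in rank two, cf.\ \cite{dSGZ}.

\begin{lemma}\label{lem:ring}
Let $\mathcal O\subset\C$ be a ring containing the coefficients of $E_1$ and $E_2$. For every $k$,
\[
 \mathcal O[\xi_{k-1},\xi_k,\xi_{k+1},\xi_{k+2}]=\mathcal O[\xi_1,\xi_2,\zeta],\qquad\text{where }\zeta=\rho_1\rho_2z/c.
\]
\end{lemma}

\begin{proof}
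Call the left side $R_k$. In $R_k/(\xi_{k+1})$ we have $\xi_k\xi_{k+2}=1$, so $E_{k+2}(\xi_{k+2})=\xi_{k+2}^{d_k}E_k(\xi_k)=0$. Hence $\xi_{k+3}\in R_k$. Symmetrically $\xi_{k-2}\in R_k$, so all $R_k$ are equal. Put $E_k^*=(E_k(\xi_k)-1)/\xi_k$. From $\xi_1\xi_2\zeta=E_1(\xi_1)+E_2(\xi_2)-1$, we get
\[
 \xi_0=\xi_1\zeta-E_2^*,\qquad\xi_3=\xi_2\zeta-E_1^*,\qquad\zeta=\xi_0\xi_3-E_1^*E_2^*.\qedhere
\]
\end{proof}

Thus every point of $Y_G$ has a chain, and every element of $R=\C[Y_G]$ is a Laurent polynomial in each pair $\xi_k,\xi_{k+1}$. As $E_{k+4}=E_k$, there is an automorphism $\sigma$ of $Y_G$ with $\sigma^*\xi_k=\xi_{k+4}$. It is defined over $\Q$, because $\sigma^*x=(c_2/c_4)u_5$ and $\sigma^*y=(c_3/c_5)u_6$. It has infinite order, because the chains in Lemma \ref{lem:escape} are not periodic.

\begin{proposition}\label{prop:points}
For $k\geq3$, the point $Q_k\in Y_G$ with $u_k=u_{k+1}=1$ is integral. If $A$ and $B$ are positive on $[0,\infty)$, then $x,y>0$ at $Q_k$.
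\end{proposition}

\begin{proof}
Fix a prime $p$. The minimal $p$-adic valuation of the coefficients of a polynomial in $u_j,u_{j+1}$ extends to a valuation on $\Q(x,y)$. For $j\geq3$, the polynomial $P_j$ is primitive, so by Gauss's lemma, the substitution $u_{j-1}=P_j(u_j)/u_{j+1}$ respects these valuations. They are therefore the same for all $j\geq2$. Now
\[
 y=u_2,\qquad x=\frac{B(u_2)}{u_3},\qquad z=\frac1{u_2}\Big(u_3+\frac{A(x)-c}x\Big)
\]
have nonnegative valuation for $j=2$. So they are Laurent polynomials in $u_k,u_{k+1}$ with integer coefficients. For the last statement, note that every $P_j$ is then positive on $[0,\infty)$.
\end{proof}

\begin{theorem}\label{thm:MSdense}
If $|abc^{m+n-4}|>1$, then the points $Q_k$ are Zariski dense in $Y_G$. If $mn>4$ and $Y_G(\Z)$ is infinite, then $Y_G(\Z)$ is Zariski dense.
\end{theorem}

\begin{proof}
If $|abc^{m+n-4}|>1$, then $|\rho_k|\to\infty$ by Lemma \ref{lem:poly}. The chain of $Q_k$ has $\xi_k=1/\rho_k$ and $\xi_{k+1}=1/\rho_{k+1}$, so Corollary \ref{cor:plane}.2) applies.

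For the second statement, we may now assume that $|abc|=1$. Then $\rho_1,\rho_2$ are roots of unity. Lemma \ref{lem:ring} with $\mathcal O=\Z[\rho_1,\rho_2]$ shows that $\sigma^{\pm1}$ preserve the points whose coordinates are algebraic integers. Being defined over $\Q$, they preserve $Y_G(\Z)$.

Since $Y_G(\Z)$ is unbounded, it contains a point with some $\ell_j$ as large as we like. By \eqref{eq:log} and $\theta>2$, one of $\ell_{j\pm1}$ is then at least $\ell_j+2$. By Corollary \ref{cor:plane}.1) or its mirror image, the $\sigma$-orbit of this point is dense.
\end{proof}

Koll\'ar and Li prove that $Y_G(\Z)$ is infinite whenever $m=n=3$ \cite[Theorem 3]{KL}. It is therefore always Zariski dense in that case, which they had shown for $a=b=c=1$.

\section{The number of orbits}

To count orbits, we have to know that $\sigma$ accounts for almost all automorphisms. Automorphism groups were computed by Blanc and Dolgachev \cite{BD} for $G=x^m+y^n+1$, and by Koll\'ar and Villalobos-Paz \cite{KVP} for cubics. We need less, but for every $G$, and we use the toric picture of Gross, Hacking and Keel \cite{GHK}.

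\begin{proposition}\label{prop:aut}
The group $\langle\sigma\rangle$ has finite index in $\Aut_\C(Y_G)$.
\end{proposition}

\begin{proof}
We rescale so that $x=\xi_1$ and $y=\xi_2$. The hypersurface $Y_G$ has isolated singularities, so it is normal. The form $\omega=\frac{dx}x\wedge\frac{dy}y$ is its Poincar\'e residue form, and so has no zeros or poles on the smooth locus. A unit of $R$ is a constant times a monomial in $x,y$. Since each of $x,y$ vanishes on a line on which the other does not, the unit is constant. Hence every automorphism $\varphi$ multiplies $\omega$ by a constant.

For $w\in\R^2$, let $\deg_w$ be the degree in which $x,y$ have weights $w_1,w_2$. The divisorial valuations along which $\omega$ has a pole are exactly the $-\deg_w$ with $w\in\Z^2$ primitive \cite[Lemma 1.8]{GHK}. So $\varphi$ permutes them. By homogeneity and continuity, $\Phi(w)=(\deg_w\varphi^*x,\deg_w\varphi^*y)$ is a piecewise linear homeomorphism of $\R^2$ that permutes $\Z^2$ and satisfies $\deg_w\varphi^*F=\deg_{\Phi(w)}F$. In particular, $\Phi$ preserves
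\[
 \mathcal C=\{w\neq0:\ \deg_wF\geq0\text{ for all nonzero }F\in R\}.
\]

\textit{Step 1: $\mathcal C$ is the cone given by $w_1,w_2>0$ and $\frac{w_1}{nw_2}+\frac{w_2}{mw_1}\leq1$.} The last inequality says that $\lambda^{-1}\leq\sqrt m\,w_1/(\sqrt n\,w_2)\leq\lambda$. If $w\in\mathcal C$, the numbers $h_k=\sqrt{d_k}\deg_w\xi_k$ are nonnegative and satisfy $h_{k-1}+h_{k+1}=\theta h_k$ for all $k\in\Z$. So $h_k$ is a nonnegative combination of $\lambda^k$ and $\lambda^{-k}$, and $w$ is in the cone.

Conversely, let $w$ be in the cone, and write $0\neq F\in R$ as $g/(x^iy^j)$, with $g$ a polynomial and $i,j\geq0$ minimal. If $i>0$, then $g(0,y)$ is nonzero, and it is divisible by $E_2(y)^i$ because $F$ is Laurent in $\xi_2,\xi_3$. So $\deg_wg\geq niw_2$ in any case. Likewise $\deg_wg\geq mjw_1$. Therefore
\[
 iw_1+jw_2\leq\Big(\frac{w_1}{nw_2}+\frac{w_2}{mw_1}\Big)\deg_wg\leq\deg_wg,
\]
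which says that $\deg_wF\geq0$.

\textit{Step 2: $\Phi$ is linear near $\mathcal C$.} Choose a smooth complete fan $\mathcal F$, with $\Phi$ linear on each cone, such that $\mathcal F$ and $\Phi\mathcal F$ both contain the rays through $(-1,0)$ and $(0,-1)$. The fan $\Phi\mathcal F$ is smooth too, since $\Phi$ permutes $\Z^2$. Take the toric surface with one boundary divisor for each valuation $-\deg_v$, where $v$ runs through the primitive ray generators of $\mathcal F$. Blow up the subschemes $\{x=E_2(y)=0\}$ and $\{y=E_1(x)=0\}$. The result is a normal projective surface $X_{\mathcal F}$. It is smooth along the strict transforms $D_v$ of the boundary divisors, and their complement is $Y_G$.

The birational map $\varphi\colon X_{\mathcal F}\dashrightarrow X_{\Phi\mathcal F}$ matches the prime divisors of the two surfaces bijectively. By Zariski's main theorem, it is an isomorphism, so $D_v^2=D_{\Phi(v)}^2$. Put $\delta(-1,0)=n$, $\delta(0,-1)=m$, and $\delta(v)=0$ otherwise. Three consecutive ray generators of either fan satisfy
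\[
 v^-+v^+=-(D_v^2+\delta(v))\,v.
\]
So $\Phi$ is linear across the ray through $v$ whenever $\delta(v)=\delta(\Phi(v))$. This applies to all $v\in\mathcal C$. Thus, on a neighborhood of $\mathcal C$, the map $\Phi$ agrees with one element of $\mathrm{GL}_2(\Z)$.

\textit{Step 3: conclusion.} We have obtained a homomorphism from $\Aut_\C(Y_G)$ to the stabilizer of $\mathcal C$ in $\mathrm{GL}_2(\Z)$. If $\varphi$ is in the kernel, then $\Phi$ is the identity on one two-dimensional cone of $\mathcal F$. By Step 2, this spreads across one ray after another, so $\Phi=\mathrm{id}$. Then $\varphi^*x=\alpha x$ and $\varphi^*y=\beta y$ for constants $\alpha,\beta$. These permute the roots of $E_1$ and $E_2$, so the kernel is finite.

The elements of determinant $1$ in the stabilizer fix each boundary ray of $\mathcal C$. They form a discrete subgroup of a one-parameter group, which is diagonalizable if $mn>4$, and unipotent if $mn=4$, when $\mathcal C$ is a rational ray. So $\Aut_\C(Y_G)$ is virtually cyclic, and $\sigma$ is an element of infinite order.
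\end{proof}

\begin{theorem}\label{thm:orbits}
If $|abc^{m+n-4}|>1$, then the points $Q_k$ lie in infinitely many orbits of $\Aut_\C(Y_G)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:plane}.2), for large $k$ the chain of $Q_k$ has a leftmost entry of absolute value less than $1$, namely $1/\rho_k$. This entry is unchanged when $\sigma$ shifts the chain, and it takes infinitely many values. By Proposition \ref{prop:aut}, each orbit of $\Aut_\C(Y_G)$ is a finite union of $\sigma$-orbits.
\end{proof}

Together with Proposition \ref{prop:points}, this completes the proof of Theorem \ref{thm:B}. When $abc=1$, integral points have no holes. But if $A$ factors, we can borrow them from another surface.

\begin{theorem}\label{thm:reducible}
Let $G$ have nonnegative coefficients and $abc=1$. Suppose that $A=A_1A_2$ with $A_1,A_2\in\Z[x]$ monic, $n\deg A_1\geq4$ and $A_2(1)>1$. Then $\inf_k|\xi_k|$ is unbounded on $Y_G(\Z_{>0})$, and this set meets infinitely many orbits of $\Aut_\C(Y_G)$.
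\end{theorem}

\begin{proof}
Both factors are positive on $[0,\infty)$ and have constant term $1$. Put $m_1=\deg A_1<m$, and choose a prime $p\mid A_2(1)$. Consider
\[
 G'(x,u)=A_1(x)+B(pu)-1,
\]
whose leading coefficients are $1$ and $p^n$. Proposition \ref{prop:points} gives positive integral points $Q_k$ on $Y_{G'}$, with first coordinates $(x,u)=(u_1,u_2)$.

We claim that $x\equiv1\pmod p$. The roots of $A_1$ and $B$ are algebraic units. By \eqref{eq:roots} and Lemma \ref{lem:poly} for $G'$, all roots of $P_j$ are divisible by $p$ when $j\geq4$. So $P_j\equiv T^{\deg P_j}\pmod p$ for these $j$. Descending from $u_k=u_{k+1}=1$, we find $u_3\equiv1$. Then $xu_3=B(pu)\equiv1$ proves the claim.

Put $y=pu$. We have $x\mid B(y)$, $u\mid A_1(x)$ and $p\mid A_2(x)$, so $y\mid A(x)$. As $x$ and $y$ are coprime, $xy\mid G(x,y)$. We have found points of $Y_G(\Z_{>0})$.

By Corollary \ref{cor:plane}.2) for $G'$, these have $y\to\infty$ and $\log x/\log y\to w$, where $\frac wn+\frac1{m_1w}=1$. So in their chains for $G$, the ratio $\ell_1/\ell_2$ tends to $\tau=w\sqrt{m/n}$, and
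\[
 \frac{\tau+\tau^{-1}}\theta=\frac wn+\frac1{mw}<1.
\]
Hence $\lambda^{-1}<\tau<\lambda$, and Lemma \ref{lem:floor} shows that $\inf_j\ell_j\to\infty$. This infimum is constant on $\sigma$-orbits, and Proposition \ref{prop:aut} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:conjecture}
Part (i) of the conjecture of de Saint Germain and Zhang is true. Part (ii) is true in each of the following cases:
\begin{enumerate}
\item $abc>1$;
\item $m,n\geq4$, and $A$ or $B$ is reducible over $\Q$;
\item $G=x^m+y^n+1$, and $mn$ is not a power of $2$.
\end{enumerate}
In the last case, there are sequences of positive integers with $\xi_{k-1}\xi_{k+1}=1+\xi_k^{d_k}$ for all $k\in\Z$ whose smallest entry is arbitrarily large.
\end{corollary}

\begin{proof}
Part (i) and case 1) follow from Theorem \ref{thm:B}. In case 2), we may assume that $abc=1$ and that $A$ is a product of two nonconstant monic factors. Since $A(1)\geq2$, one of them can serve as $A_2$ in Theorem \ref{thm:reducible}.

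In case 3), we may assume that $m=2^eh$ with $h\geq3$ odd. Take $A_2=x^{2^e}+1$. Then $n\deg A_1\geq\frac23mn>3$, so Theorem \ref{thm:reducible} applies. Choosing $\rho_1=\rho_2=1$, the chains of the resulting points consist of positive integers by Lemma \ref{lem:ring}.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BD} J.~Blanc and I.~Dolgachev. Automorphisms of cluster algebras of rank 2. \textit{Transform. Groups} 20 (2015).
\bibitem{CSG} J.~Cheah and A.~de Saint Germain. On upper bounds of frieze patterns. 2025.
\bibitem{CC} J.~H.~Conway and H.~S.~M.~Coxeter. Triangulated polygons and frieze patterns. \textit{Math. Gaz.} 57 (1973).
\bibitem{dSGHL} A.~de Saint Germain, M.~Huang and J.-H.~Lu. Friezes of cluster algebras of geometric type. arXiv:2309.00906.
\bibitem{dSGZ} A.~de Saint Germain and R.~Zhang. Positive integral points on Mordell--Schinzel surfaces. arXiv:2611.03036.
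\bibitem{FT} A.~Felikson and P.~Tumarkin. Cluster algebras of finite mutation type with coefficients. arXiv:2110.12917.
\bibitem{FZ2} S.~Fomin and A.~Zelevinsky. Cluster algebras II: Finite type classification. \textit{Invent. Math.} 154 (2003).
\bibitem{FZ4} S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. \textit{Compos. Math.} 143 (2007).
\bibitem{FP} B.~Fontaine and P.-G.~Plamondon. Counting friezes in type $D_n$. \textit{J. Algebraic Combin.} 44 (2016).
\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel. Birational geometry of cluster algebras. \textit{Algebr. Geom.} 2 (2015).
\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich. Canonical bases for cluster algebras. \textit{J. Amer. Math. Soc.} 31 (2018).
\bibitem{GM} E.~Gunawan and G.~Muller. Superunitary regions of cluster algebras. arXiv:2208.14521.
\bibitem{HT} B.~Hassett and Yu.~Tschinkel. Density of integral points on algebraic varieties. In \textit{Rational points on algebraic varieties}, Progr. Math. 199, 2001.
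\bibitem{KL} J.~Koll\'ar and J.~Li. The Mordell--Schinzel conjecture for cubic diophantine equations. Preprint, 2024.
\bibitem{KVP} J.~Koll\'ar and D.~Villalobos-Paz. Cubic surfaces with infinite, discrete automorphism group. Preprint, 2024.
\bibitem{LLMSS} K.~Lee, L.~Li, M.~Mills, R.~Schiffler and A.~Seceleanu. Frieze varieties: a characterization of the finite-tame-wild trichotomy for acyclic quivers. \textit{Adv. Math.} 367 (2020).
\bibitem{Mordell} L.~J.~Mordell. The congruence $ax^3+by^3+c\equiv0\pmod{xy}$, and integer solutions of cubic equations in three variables. \textit{Acta Math.} 88 (1952).
\bibitem{Muller} G.~Muller. A short proof of the finiteness of Dynkin friezes. Preprint, 2023.
\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky. On tropical dualities in cluster algebras. \textit{Contemp. Math.} 565 (2012).
\bibitem{Sch1} A.~Schinzel. On the congruence $f(x)+g(y)+c\equiv0\pmod{xy}$ (completion of Mordell's proof). \textit{Acta Arith.} 167 (2015).
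\bibitem{Sch2} A.~Schinzel. On the congruence $f(x)+g(y)+c\equiv0\pmod{xy}$, II (the quadratic case). \textit{Acta Arith.} 184 (2018).
\bibitem{Sprung} F.~I.~Sprung. How large can $B_n$- and $D_n$-friezes be? arXiv:2609.31537.
\bibitem{Zhang1} R.~Zhang. Positive integral points on acyclic cluster varieties. arXiv:2503.08800.
\bibitem{Zhang2} R.~Zhang. On maximal Dynkin friezes. arXiv:2606.02870.
\end{thebibliography}
\end{document}
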